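# A short proof of the likelihood equivalence theorem for the latent block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Brault, Keribin and Mariadassou says that the observed likelihood ratio of a latent block model behaves like the complete-data likelihood ratio, uniformly in the parameter. We give a short proof that uses only Hoeffding's inequality, Markov's inequality and Taylor's formula. All wrong labelings are handled at once by a change of measure. The proof also shows that the formula, as originally stated, fails in one exceptional case, which requires a symmetric true parameter. We prove that formula in every case in which it is true, together with a version that is always true.

## 1. Introduction

### 1.1 The model

Let $\varphi_a(t)=e^{at-\psi(a)}$ be an exponential family of densities with respect to a measure $\mu$ on $\mathbb R$ that is not concentrated at one point. Any carrier density is absorbed into $\mu$. Fix a compact interval $I$ in the interior of the natural parameter space. On $I$ the function $\psi$ is smooth, $\psi'$ is the mean, and $\psi''>0$ is the variance.

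Fix $g,m\ge1$. Let $\mathcal T$ be the set of all $\theta=(\pi,\rho,\alpha)$, where $\pi$ and $\rho$ are probability vectors of lengths $g$ and $m$, and $\alpha\in I^{g\times m}$.

Under $P_\theta$, the row labels $Z_1,\dots,Z_n\sim\pi$ and the column labels $W_1,\dots,W_d\sim\rho$ are all independent. Given $U=(Z,W)$, the entries $X_{ij}$ of the observed matrix $X$ are independent, with densities $\varphi_{\alpha_{Z_iW_j}}$.

For a matrix $x$ and a labeling $u=(z,w)$, let $n_k$ and $d_\ell$ be the class sizes, and let $S_{k\ell}$ be the sum of the entries of $x$ in block $(k,\ell)$. The complete and observed likelihoods are

$$
p_\theta(x,u)=\prod_k\pi_k^{n_k}\prod_\ell\rho_\ell^{d_\ell}\prod_{k,\ell}e^{\alpha_{k\ell}S_{k\ell}-n_kd_\ell\psi(\alpha_{k\ell})},
\qquad p_\theta(x)=\sum_u p_\theta(x,u)>0. \tag{1}
$$

A pair $\sigma=(\sigma_1,\sigma_2)$ of permutations of the row and column labels turns $u$ into a labeling $\sigma u$, and we write $\sigma u\sim u$. Put $\theta^\sigma=\big((\pi_{\sigma_1(k)}),(\rho_{\sigma_2(\ell)}),(\alpha_{\sigma_1(k)\sigma_2(\ell)})\big)$, so that

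$$
p_\theta(x,\sigma u)=p_{\theta^\sigma}(x,u). \tag{2}
$$

The *orbit* of $\theta$ is the set of all $\theta^\sigma$. Let $\operatorname{Sym}(\theta)=\{\sigma:\theta^\sigma=\theta\}$ and $s(\theta)=\#\operatorname{Sym}(\theta)$.

The true parameter is $\theta^*\in\mathcal T$. We write $P_*=P_{\theta^*}$, $p_*=p_{\theta^*}$ and $s^*=s(\theta^*)$. The symbols $o_P$ and $O_P$ refer to $P_*$, and "w.h.p." means with $P_*$-probability tending to one. We make two assumptions.

**(A)** All $\pi^*_k$ and $\rho^*_\ell$ are positive. The rows of $\alpha^*$ are pairwise distinct, and so are its columns.

**(B)** $N:=\min(n,d)\to\infty$ and $\log(nd)=o(N)$.

The aim is to compare the observed and complete likelihood ratios

$$
\Lambda(\theta)=\frac{p_\theta(X)}{p_*(X)},\qquad L(\theta)=\frac{p_\theta(X,U)}{p_*(X,U)}.
$$

### 1.2 Previous results

The main theorem of Brault, Keribin and Mariadassou [2, Theorem 5.1] states that

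$$
\Lambda(\theta)=\frac{s(\theta)}{s^*}\,\max_\sigma L(\theta^\sigma)\,(1+o_P(1))+o_P(1)\qquad\text{uniformly in }\theta\in\Theta. \tag{3}
$$

Its hypotheses are the following.

- $H_1$: $\Theta\subset\mathcal T$, with proportions bounded away from $0$ and $1$.
- $H_2$: $\theta^*$ lies in the relative interior of $\Theta$.
- $H_3$: $\theta^*$ is identifiable up to relabeling. In [2] this includes that the family is nondegenerate and that $\alpha^*$ has distinct rows and distinct columns.
- $H_4$: $\log(d)/n\to0$ and $\log(n)/d\to0$ as $n,d\to\infty$.

These imply (A) and (B).

The proof in [2] extends that of Bickel, Choi, Chang and Zhang [1] for the binary stochastic block model. It studies the expected profile likelihood as a function of two confusion matrices and shows that its maximum is well separated. It then splits the wrong labelings into far and near ones, derives sub-exponential concentration inequalities for each range, and counts the near labelings at each Hamming distance. Mariadassou and Tabouy [8] follow this route for sampled networks. I know of no simpler proof of (3) in the literature.

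Earlier work showed that the posterior law of the labels concentrates at the true parameter (Celisse, Daudin and Pierre [3]) and in a neighborhood of it (Mariadassou and Matias [7]).

### 1.3 What is new

**Theorem.** *Assume (A) and (B).*

*(a) We have*

$$
\sup_{\theta\in\mathcal T}\Big|\Lambda(\theta)-\frac1{s^*}\sum_\sigma L(\theta^\sigma)\Big|=o_P(1).
$$

*(b) For any $\Theta\subset\mathcal T$, formula (3) holds if and only if*

**(S)** *$s(\theta)=s^*$ for all $\theta\in\Theta$ in some neighborhood of the orbit of $\theta^*$.*

Condition (S) is automatic when $s^*=1$, because the set $\{s=1\}$ is open and $s$ is constant on orbits. It is also automatic when $\Theta$ is a single point, so (3) always holds pointwise. However, $H_1$–$H_4$ do not imply (S), as Section 4 shows. The uniform statement in [2] therefore needs a correction at symmetric true parameters, and part (a) supplies it. The theorem needs neither $H_2$ nor a lower bound on the proportions in $\Theta$.

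The main contribution is the proof, which is contained in Section 2. We define what it means for a labeling to *fit* the data, in such a way that:

- under **every** parameter, the latent labeling fits, except with exponentially small probability;
- under the **true** parameter, w.h.p. nothing else fits, up to relabeling.

The total likelihood at $\theta$ of the labelings that do not fit integrates over $x$ to exactly the small probability in the first property. The supremum over $\theta$ costs only a polynomial factor. No profile likelihood, distance between labelings, count of labelings or tail bound for the $X_{ij}$ is needed.

**Sources of the ideas.** Combining a test with a change of measure is classical in Bayesian consistency theory (Schwartz [9]). Bickel et al. [1, Lemma 3] combine exact recovery with Markov's inequality at the true parameter. They also remark that the local part of their theorem can be deduced from Le Cam and Yang [6], while the global part does not seem to follow in that way. Our observation is that the global part needs only the one-sided first property above, which holds even at parameters where the labels cannot be recovered.

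Our test statistic is a bounded version of the row dissimilarity of Zhang, Levina and Zhu [10]. Dominating a likelihood by a polynomial multiple of a mixture is standard in universal coding; see Cerqueira and Leonardi [4] for block models.

## 2. Proof of the theorem

We use Hoeffding's inequality [5]: an average of $d$ independent $[0,1]$-valued variables differs from its mean by more than $\eta$ with probability at most $2e^{-2\eta^2d}$.

### Step 1. A test for labelings

Let $h(t)=1/(1+e^{-t})$ and $M(a)=\int h\varphi_a\,d\mu$. For $Y\sim\varphi_a$ we have $M'(a)=\operatorname{Cov}(h(Y),Y)>0$, since $h$ is strictly increasing and $Y$ is not constant. Thus $M$ is injective on $I$. Put

$$
G_{ir}(x)=\frac1d\sum_{j=1}^d h(x_{ij})h(x_{rj}),\qquad
K_\theta(k,k')=\sum_\ell\rho_\ell\,M(\alpha_{k\ell})M(\alpha_{k'\ell}).
$$

The rows of the symmetric matrix $K_*=K_{\theta^*}$ are distinct. Indeed, for $k\ne k'$, (A) gives

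$$
K_*(k,k)-2K_*(k,k')+K_*(k',k')=\sum_\ell\rho^*_\ell\big(M(\alpha^*_{k\ell})-M(\alpha^*_{k'\ell})\big)^2>0.
$$

Fix $\eta>0$ such that any two rows of $K_*$ differ by more than $4\eta$ in some coordinate. Say that $z$ **fits** $x$ if

$$
|G_{ir}(x)-G_{i'r}(x)|\le2\eta\qquad\text{whenever }z_i=z_{i'}\text{ and }r\notin\{i,i'\}.
$$

Define "$w$ fits $x$" by the same construction with rows and columns exchanged. Say that $u=(z,w)$ fits $x$ if both $z$ and $w$ do.

**Lemma 1.** *(i) There is $c>0$ such that, for large $N$ and all $\theta\in\mathcal T$,*

$$P_\theta(U\text{ does not fit }X)\le e^{-cN}.$$

*(ii) W.h.p., every labeling $u$ that fits $X$ satisfies $u\sim U$.*

*Proof.* We treat the rows; the argument for columns is the same. Under $P_\theta$, conditionally on $Z$ alone, the columns of $X$ are i.i.d. For $i\neq r$, the conditional mean of $G_{ir}(X)$ is $K_\theta(Z_i,Z_r)$. By Hoeffding's inequality, with $P_\theta$-probability at least $1-n^2e^{-2\eta^2d}$,

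$$
|G_{ir}(X)-K_\theta(Z_i,Z_r)|\le\eta\qquad\text{for all }i\ne r. \tag{4}
$$

When (4) holds, $Z$ fits $X$. Together with (B), this proves (i).

Now take $\theta=\theta^*$. W.h.p. (4) holds and every true class has at least two members. Let $z$ fit $X$, and suppose $Z_i\ne Z_{i'}$. Choose $k$ with $|K_*(Z_i,k)-K_*(Z_{i'},k)|>4\eta$. At most one of $i,i'$ is in class $k$, so there is $r\notin\{i,i'\}$ with $Z_r=k$. By (4), $|G_{ir}(X)-G_{i'r}(X)|>2\eta$, and hence $z_i\ne z_{i'}$.

Thus $z$ uses disjoint nonempty sets of labels on the $g$ true classes. There are only $g$ labels, so $z$ is a relabeling of $Z$. ∎

### Step 2. A finite grid

**Lemma 2.** *There are a constant $C$ and nonrandom sets $\Gamma=\Gamma_{n,d}\subset\mathcal T$ of size $e^{o(N)}$ such that*

$$
p_\theta(x,u)\le C\sum_{\gamma\in\Gamma}p_\gamma(x,u)\qquad\text{for all }\theta\in\mathcal T\text{ and all }x,u.
$$

*Proof.* Divide $I$ into $nd$ equal intervals. Let $\Gamma$ consist of the parameters for which $n\pi$ and $d\rho$ are integer vectors and every $\alpha_{k\ell}$ is an endpoint of one of these intervals. By (B), $|\Gamma|\le(nd+1)^{g+m+gm}=e^{o(N)}$.

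Given $\theta,x,u$, replace $\pi$ and $\rho$ by $(n_k/n)$ and $(d_\ell/d)$. This maximizes the first two products in (1). Next round $\alpha_{k\ell}$ to the grid, upward if $S_{k\ell}\ge0$ and downward otherwise. No term $\alpha_{k\ell}S_{k\ell}$ decreases, and $\sum_{k,\ell}n_kd_\ell\psi(\alpha_{k\ell})$ changes by at most $|I|\max_I|\psi'|=:\log C$. The resulting $\gamma\in\Gamma$ satisfies $p_\theta(x,u)\le Cp_\gamma(x,u)$. ∎

### Step 3. All wrong labelings at once

**Lemma 3.** *Let $R(\theta)=\sum_{u\not\sim U}p_\theta(X,u)/p_*(X)$. Then $\sup_{\mathcal T}R=O_P(e^{-cN/2})$.*

*Proof.* Put

$$
B(x)=C\sum_{\gamma\in\Gamma}\ \sum_{u\text{ not fitting }x}p_\gamma(x,u).
$$

By Lemmas 1(ii) and 2, w.h.p. $\sup_{\mathcal T}R\le B(X)/p_*(X)$. By Lemma 1(i),

$$
E_*\frac{B(X)}{p_*(X)}=\int B\,d\mu^{\otimes nd}
=C\sum_{\gamma\in\Gamma}P_\gamma(U\text{ does not fit }X)\le e^{-cN+o(N)}.
$$

Apply Markov's inequality. ∎

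### Step 4. The complete likelihood

From now on, $n_k$, $d_\ell$ and $S_{k\ell}$ refer to $(X,U)$. With $|\cdot|$ the Euclidean norm, put

$$
\|\theta-\theta'\|^2=n|\pi-\pi'|^2+d|\rho-\rho'|^2+nd|\alpha-\alpha'|^2 .
$$

**Lemma 4.** *There are a constant $\kappa>0$ and variables $\xi=O_P(1)$ such that, w.h.p.,*

$$
\log L(\theta)\le\xi\|\theta-\theta^*\|-\kappa\|\theta-\theta^*\|^2\qquad\text{for all }\theta\in\mathcal T. \tag{5}
$$

*Hence $\sup_{\mathcal T}L=O_P(1)$, and $\sup_{\mathcal T\setminus V}L=o_P(1)$ for every fixed neighborhood $V$ of $\theta^*$.*

*Proof.* W.h.p., $n_k\ge n\pi_k^*/2$ and $d_\ell\ge d\rho^*_\ell/2$ for all $k,\ell$. On this event $L$ vanishes whenever a proportion is zero, so we need only consider positive proportions.

By (1), the Hessian of $\log L$ is diagonal, with entries at most $-n_k$, $-d_\ell$ and $-n_kd_\ell\min_I\psi''$. Taylor's formula therefore gives, for a constant $\kappa>0$,

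$$
\log L(\theta)\le\log L(\theta')+\nabla\log L(\theta')\cdot(\theta-\theta')-\kappa\|\theta-\theta'\|^2. \tag{6}
$$

Take $\theta'=\theta^*$. Since proportions sum to one, the linear term equals

$$
\sum_k\Big(\frac{n_k}{\pi_k^*}-n\Big)(\pi_k-\pi^*_k)+\sum_\ell\Big(\frac{d_\ell}{\rho_\ell^*}-d\Big)(\rho_\ell-\rho^*_\ell)+\sum_{k,\ell}\big(S_{k\ell}-n_kd_\ell\psi'(\alpha^*_{k\ell})\big)(\alpha_{k\ell}-\alpha^*_{k\ell}).
$$

The random coefficients are centered, with variances $O(n)$, $O(d)$ and $O(nd)$ respectively. Cauchy–Schwarz now gives (5). The last two assertions follow from (5) and $\|\theta-\theta^*\|\ge\sqrt N\,|\theta-\theta^*|$. ∎

### Step 5. Conclusion

**Proof of (a).** W.h.p. every class is nonempty, so the labelings $\sigma U$ are distinct. Then (2) gives

$$
\Lambda(\theta)=q\sum_\sigma L(\theta^\sigma)+R(\theta),\qquad q=\frac{p_*(X,U)}{p_*(X)}. \tag{7}
$$

At $\theta=\theta^*$, Lemmas 3 and 4 turn this into $1=q\,(s^*+o_P(1))+o_P(1)$. Hence $q=1/s^*+o_P(1)$. Substitute this in (7), and use $\sup L=O_P(1)$ and $\sup R=o_P(1)$. ∎

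**Proof of (b).** Neither (3) nor (S) changes if we close $\Theta$ under relabeling, so we do this. Let $V$ be a Euclidean ball in $\mathcal T$ around $\theta^*$, so small that the balls of the same radius around distinct points of the orbit are disjoint. Relabelings are isometries. So for $\theta\in V$, we have $\theta^\sigma\in V$ exactly when $\sigma\in\operatorname{Sym}(\theta^*)$. In particular, $\operatorname{Sym}(\theta)$ is a subgroup of $\operatorname{Sym}(\theta^*)$.

Suppose (S) holds, and shrink $V$ so that $s=s^*$ on $\Theta\cap V$. Let $\theta\in\Theta$.

- If the orbit of $\theta$ misses $V$, then $\Lambda(\theta)$ and $\max_\sigma L(\theta^\sigma)$ are both $o_P(1)$, by (a) and Lemma 4.
- Otherwise we may assume $\theta\in V$, so that $\operatorname{Sym}(\theta)=\operatorname{Sym}(\theta^*)$. Then $s^*$ of the terms $L(\theta^\sigma)$ equal $L(\theta)$, and the others are $o_P(1)$. So $\Lambda(\theta)$ and $\max_\sigma L(\theta^\sigma)$ both equal $L(\theta)+o_P(1)$.

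All these errors are uniform in $\theta$. This proves (3), even without the factor $1+o_P(1)$.

Conversely, suppose (S) fails. Then there are $\theta_j\in\Theta\cap V$ tending to $\theta^*$ for which $\operatorname{Sym}(\theta_j)$ is a proper subgroup, so that $s(\theta_j)\le s^*/2$. Let $j\to\infty$ with $n$, $d$ and the data fixed. By continuity and Lemma 4,

$$
\sup_{\theta\in\Theta}\Big(\Lambda(\theta)-\frac{s(\theta)}{s^*}\max_\sigma L(\theta^\sigma)\Big)\ \ge\ 1-\frac12\max_\sigma L\big((\theta^*)^\sigma\big)=\frac12+o_P(1).
$$

Since $\sup L=O_P(1)$, this contradicts (3). ∎

This completes the proof of the theorem. The remaining sections give its consequences and describe the exceptional case.

## 3. The estimators

Assume also that $\alpha^*$ is interior to $I^{g\times m}$ and that $\Theta$ contains a neighborhood of $\theta^*$ in $\mathcal T$. The complete-data maximum likelihood estimator $\hat\theta_c$ is given w.h.p. by

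$$
\hat\pi_k=n_k/n,\qquad\hat\rho_\ell=d_\ell/d,\qquad\psi'(\hat\alpha_{k\ell})=S_{k\ell}/(n_kd_\ell).
$$

Apply the central limit theorem (conditionally on $U$ for the block sums) and the delta method. They show that $\sqrt n(\hat\pi-\pi^*)$, $\sqrt d(\hat\rho-\rho^*)$ and the variables $\sqrt{nd}(\hat\alpha_{k\ell}-\alpha^*_{k\ell})$ converge jointly to independent centered normal limits. Their covariances are

$$
\operatorname{diag}(\pi^*)-\pi^*\pi^{*\top},\qquad \operatorname{diag}(\rho^*)-\rho^*\rho^{*\top},\qquad \big(\pi_k^*\rho_\ell^*\psi''(\alpha^*_{k\ell})\big)^{-1}.
$$

In particular, $\hat\theta_c\in\Theta$ w.h.p.

Let $\hat\theta_{\rm ML}$ maximize $p_\theta(X)$ over $\Theta$. Let the variational estimator $\hat\theta_{\rm var}$ maximize over $\Theta$ the criterion

$$
J(\theta)=\max_Q\sum_uQ(u)\log\frac{p_\theta(X,u)}{Q(u)},
$$

where $Q$ ranges over the laws under which the $n+d$ labels are independent.

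**Corollary.** *We always have*

$$\min_\sigma\|\hat\theta_{\rm var}^\sigma-\hat\theta_c\|=o_P(1)\qquad\text{and}\qquad\min_\sigma\|\hat\theta_{\rm ML}^\sigma-\theta^*\|=O_P(1).$$

*If $s^*=1$, then also $\min_\sigma\|\hat\theta_{\rm ML}^\sigma-\hat\theta_c\|=o_P(1)$.*

This gives [2, Theorem 6.2] for every $s^*$, and [2, Theorem 6.1] for $s^*=1$. Section 4 shows that the latter restriction cannot be dropped.

*Proof.* Put $\bar L(\theta)=\max_\sigma L(\theta^\sigma)$ and $F(\theta)=e^{J(\theta)}/p_*(X,U)$. We claim that

$$
\sup_{\mathcal T}|F-\bar L|=o_P(1). \tag{8}
$$

Taking for $Q$ the point masses at the $\sigma U$ gives $F\ge\bar L$.

For the upper bound, w.h.p. we can split the $n+d$ coordinates into two sets, each meeting every true row class and every true column class. Write $u=(u',u'')$ and $Q=Q'\otimes Q''$ accordingly. The $\sigma U'$ are distinct, and so are the $\sigma U''$. By Cauchy–Schwarz,

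$$
\sum_\sigma\sqrt{Q(\sigma U)}=\sum_\sigma\sqrt{Q'(\sigma U')\,Q''(\sigma U'')}\le1.
$$

Take the maximizing $Q$. Apply Jensen's inequality, then this bound to the terms $u\sim U$ and Cauchy–Schwarz to the others:

$$
\sqrt{F(\theta)}\le\sum_u\sqrt{Q(u)\,\frac{p_\theta(X,u)}{p_*(X,U)}}\le\sqrt{\bar L(\theta)}+\sqrt{R(\theta)/q}.
$$

Since $q=1/s^*+o_P(1)$, Lemmas 3 and 4 give (8). If $s^*=1$, the theorem shows that (8) also holds with $\Lambda$ in place of $F$.

Now let $\hat\theta$ maximize over $\Theta$ a function satisfying (8). Comparing with $\hat\theta_c$ gives a $\sigma$ with $L(\hat\theta^\sigma)\ge L(\hat\theta_c)-o_P(1)$. Since $L(\hat\theta_c)\ge1$, the same inequality holds for the logarithms. The linear term of (6) vanishes at $\theta'=\hat\theta_c$, so $\kappa\|\hat\theta^\sigma-\hat\theta_c\|^2=o_P(1)$.

Finally, for any $s^*$ we have $\Lambda(\hat\theta_{\rm ML})\ge1$. Part (a) gives $\bar L(\hat\theta_{\rm ML})\ge1/(g!\,m!)-o_P(1)$, and (5) yields the $O_P(1)$ bound. ∎

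## 4. The exceptional case occurs

Take $g=m=2$, the Gaussian family $\mathcal N(a,1)$, and

$$
\pi^*=\rho^*=(\tfrac12,\tfrac12),\qquad\alpha^*=\begin{pmatrix}1&0\\0&1\end{pmatrix}.
$$

Let $\Theta$ consist of all parameters with proportions in $[\frac14,\frac34]$ and entries $\alpha_{k\ell}$ in $I=[-2,2]$. Let $n=d\to\infty$. Then $H_1$, $H_2$ and $H_4$ hold.

To check $H_3$, note that the law of $X$ determines the law of the matrix $(\alpha_{Z_iW_j})_{i,j\le2}$, by dividing characteristic functions by that of the Gaussian noise. Suppose this law is the same under $\theta$ as under $\theta^*$. Then $\alpha^*$ is in its support, and since $\alpha^*$ has distinct rows and distinct columns, $\alpha$ is a relabeling of $\alpha^*$. The two rows of the random matrix differ with probability $2\pi_1\pi_2$, which must equal $\frac12$. So $\pi=\pi^*$, and likewise $\rho=\rho^*$.

**Formula (3) fails.** Here $s^*=2$, the nontrivial symmetry being the simultaneous exchange of row labels and column labels. Any small nonzero change of $\alpha_{11}$ destroys this symmetry. So (S) fails, and by part (b) so does (3).

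**The maximum likelihood estimator is not equivalent to $\hat\theta_c$.** Use the coordinates

$$
v=\Big(2\sqrt n\,(\pi_1-\tfrac12),\ 2\sqrt d\,(\rho_1-\tfrac12),\ \tfrac12\sqrt{nd}\,(\alpha-\alpha^*)\Big)\in\mathbb R^6 .
$$

Let $\Delta$ be the coordinate vector of $\hat\theta_c$, which is asymptotically standard normal. Expanding (1) gives $\log L=\Delta\cdot v-|v|^2/2+o_P(1)$, uniformly for bounded $v$. The symmetry acts on $v$ as an orthogonal involution $T$ whose $(-1)$-eigenspace has dimension $4$. By part (a), uniformly for bounded $v$,

$$
\Lambda=\tfrac12e^{-|v|^2/2}\big(e^{\Delta\cdot v}+e^{\Delta\cdot Tv}\big)+o_P(1).
$$

Write $\Delta=\Delta_++\Delta_-$ with $T\Delta_\pm=\pm\Delta_\pm$, and put $t=|\Delta_-|^2$. At $v=\Delta_+$ the main term equals $e^{|\Delta_+|^2/2}\ge 1$. At $v=\Delta$ it equals this value multiplied by

$$e^{-t/2}\cosh t\le e^{(t^2-t)/2}.$$

The multiplier is at most $e^{-3/32}<1$ when $\frac14\le t\le\frac34$. This event has positive limiting probability, because $t$ converges in law to $\chi^2_4$. So no maximizer of $\Lambda$ has coordinates $\Delta+o_P(1)$. Since $\Lambda$ and $\Theta$ are invariant under relabeling, $\min_\sigma\|\hat\theta_{\rm ML}^\sigma-\hat\theta_c\|$ does not tend to zero in probability.

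## References

1. P. Bickel, D. Choi, X. Chang and H. Zhang. Asymptotic normality of maximum likelihood and its variational approximation for stochastic blockmodels. *Ann. Statist.* 41 (2013), 1922–1943. arXiv:1207.0865.
2. V. Brault, C. Keribin and M. Mariadassou. Consistency and asymptotic normality of latent block model estimators. *Electron. J. Statist.* 14 (2020). arXiv:1704.06629.
3. A. Celisse, J.-J. Daudin and L. Pierre. Consistency of maximum-likelihood and variational estimators in the stochastic block model. *Electron. J. Statist.* 6 (2012). arXiv:1105.3288.
4. A. Cerqueira and F. Leonardi. Strong consistency of Krichevsky–Trofimov estimator for the number of communities in the stochastic block model. arXiv:1804.03509.
5. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963), 13–30.
6. L. Le Cam and G. L. Yang. On the preservation of local asymptotic normality under information loss. *Ann. Statist.* 16 (1988), 483–520.
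7. M. Mariadassou and C. Matias. Convergence of the groups posterior distribution in latent or stochastic block models. *Bernoulli* 21 (2015), 537–573. arXiv:1206.7101.
8. M. Mariadassou and T. Tabouy. Consistency and asymptotic normality of stochastic block models estimators from sampled data. *Electron. J. Statist.* 14 (2020), 3672–3704. arXiv:1903.12488.
9. L. Schwartz. On Bayes procedures. *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 4 (1965), 10–26.
10. Y. Zhang, E. Levina and J. Zhu. Estimating network edge probabilities by neighbourhood smoothing. *Biometrika* 104 (2017). arXiv:1509.08588.
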